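\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem*{agt}{Theorem AGT}

\begin{document}

\title{\bf Tailoring in Reverse:\\
A Short Proof of the Reshaping Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Rourke and V\^\i lcu proved that a convex polyhedron $P$ can be
``tailored'' to any convex polyhedron $Q\subset P$, by repeatedly removing
from its surface a digon around one vertex and closing the hole.
We give a short, elementary proof.
An induction on the number of visible vertices reduces the theorem to the
removal of one pyramid.
We then build that pyramid from its base by inserting digons.
A folding of the surface into the plane shows that the sides of these
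digons are shortest paths.
The proof uses no cut loci, star unfoldings, arm lemma, or decomposition
into domes.
With balanced choices it takes $O(n^3)$ digons for polyhedra of $n$ vertices.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Suppose that a convex polyhedron $Q$ lies inside a convex polyhedron
$P\subset\R^3$.
As a solid, $Q$ can be carved out of $P$ by plane slices.
The main theorem of O'Rourke and V\^\i lcu~\cite[Thm.~6.2]{OV20} says that
$Q$ can also be reached by cutting and sewing only the surface of $P$.

Our polyhedra are either \emph{solid}, or \emph{flat}, that is, convex
polygons, whose surface is taken to be doubly covered.
A \emph{digon} is a disk on the surface bounded by two shortest paths with
the same endpoints.
A \emph{tailoring step} removes a digon that has exactly one vertex in its
interior, and identifies the two sides by arc length.
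The new surface has total angle at most $2\pi$ at each point, so it is again
a convex polyhedron, by Alexandrov's Gluing Theorem~\cite[p.~100]{Al}.

\begin{agt}
A sphere glued from planar polygons, with total angle at most $2\pi$ at
every point, is isometric to the surface of a solid or flat convex
polyhedron. That polyhedron is unique up to congruence.
\end{agt}

We say that $P$ can be \emph{tailored} to $Q$ if finitely many tailoring
steps turn the surface of $P$ into one isometric to the surface of $Q$.
AGT serves only to let us regard these surfaces as polyhedra.

\subsection{Example}

\begin{ex}
Take a pyramid with a square base $X=x_1x_2x_3x_4$ and equilateral lateral
faces. At each $x_i$ the lateral surface has angle $120^\circ$, which is
$30^\circ$ more than the base has.
Start from $X$ doubly covered, and slit it three times, as in
Fig.~\ref{figSquare}.
Into each slit sew two copies of a triangle, joined along their other two
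sides. The base angles of the three triangles are
$(15^\circ,15^\circ)$, $(30^\circ,15^\circ)$ and $(45^\circ,15^\circ)$.
Every $x_i$ gains $30^\circ$, and the only new vertex left at the end is
$y_4$, of total angle $240^\circ$. The result is the pyramid.
\end{ex}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,font=\small]
\begin{scope}
 \filldraw[fill=black!8] (0,0)--(3,0)--(3,3)--(0,3)--cycle;
 \filldraw[fill=black!35] (0,0)--(1.5,-0.402)--(3,0)--cycle;
 \draw[very thick] (0,0)--(3,0);
 \node[left] at (0,0) {$x_1$}; \node[right] at (3,0) {$x_2$};
 \node[right] at (3,3) {$x_3$}; \node[left] at (0,3) {$x_4$};
 \node[below] at (1.5,-0.402) {$y_2$};
 \node at (1.5,1.5) {$W_1$};
\end{scope}
\begin{scope}[xshift=5.1cm]
 \draw[dashed] (1.5,-0.402)--(3,0)--(3,3);
 \filldraw[fill=black!8] (0,0)--(1.5,-0.402)--(3,3)--(0,3)--cycle;
 \filldraw[fill=black!35] (1.5,-0.402)--(2.598,0.402)--(3,3)--cycle;
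 \draw[very thick] (1.5,-0.402)--(3,3);
 \node[left] at (0,0) {$x_1$}; \node[right] at (3,0) {$x_2$};
 \node[right] at (3,3) {$x_3$}; \node[left] at (0,3) {$x_4$};
 \node[below] at (1.5,-0.402) {$y_2$};
 \node at (2.7,0.18) {$y_3$};
 \node at (1.1,1.5) {$W_2$};
\end{scope}
\begin{scope}[xshift=10.2cm]
 \draw[dashed] (2.598,0.402)--(3,3)--(0,3);
 \filldraw[fill=black!8] (0,0)--(1.5,-0.402)--(2.598,0.402)--(0,3)--cycle;
 \filldraw[fill=black!35] (2.598,0.402)--(2.598,1.5)--(0,3)--cycle;
 \draw[very thick] (2.598,0.402)--(0,3);
 \node[left] at (0,0) {$x_1$};
 \node[right] at (3,3) {$x_3$}; \node[left] at (0,3) {$x_4$};
 \node[below] at (1.5,-0.402) {$y_2$};
 \node[right] at (2.598,0.35) {$y_3$};
 \node at (2.5,1.87) {$y_4$};
 \node at (0.9,0.9) {$W_3$};
\end{scope}
\end{tikzpicture}
\caption{The three slits (thick) and the inserted triangles $T_j$ (dark).
Each slit after the first is a diagonal of the preceding convex polygon
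$W_j\cup T_j$.}
\label{figSquare}
\end{figure}

\subsection{Earlier Work}

The proof in~\cite{OV20} divides the part of $P$ above a slicing plane into
``g-domes,'' and divides these into pyramids by a double induction.
It then locates digons on each pyramid with the help of cut loci, star
unfoldings, and an extension of Cauchy's Arm Lemma.
The later monograph~\cite{OV24} follows the same route, and we know of no
other proof of the full theorem.
(A second argument, \cite[Thm.~8.2]{OV20}, reaches only a possibly very
small copy of $Q$. A related way of cutting a polyhedron out of an enclosing
one was studied by Pak and Pinchasi~\cite{PP}.)

We keep the overall plan of O'Rourke and V\^\i lcu: reduce to pyramids, use
$k-1$ digons for a base with $k$ corners, and identify the outcome by
rigidity.
Sewing in a doubled triangle is the operation behind Alexandrov's vertex
merging~\cite[p.~240]{Al}.
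It is used in~\cite[Sec.~11]{OV20} to undo a tailoring that has already been
found, whereas here it finds the tailoring.
The picture of a digon pinched flat is credited in~\cite{OV20} to Lubiw.
What we add is that the insertions can be guided by one convex polygon in the
plane, and that pinching them flat proves their sides to be shortest.

That nested solid polyhedra are linked by finitely many pyramid removals was
also proved, shortly before~\cite{OV20}, by Gubeladze~\cite[Thm.~B]{Gu}.
His proof too adds vertices one at a time and enlarges a face within its
plane. Both proofs pass through wedges between rotating planes.
Counting visible vertices lets us skip that stage.

\subsection{Summary of Results}

\begin{itemize}
\setlength{\itemsep}{0pt}
\item Theorem~\ref{thmTrunc}: A solid $Q\subset P$ is reached by vertex
truncations.
\item Lemma~\ref{lemRigid}: The lateral surface of a pyramid is recognized
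from its boundary.
\item Lemma~\ref{lemPyramid}: A vertex truncation can be achieved by
tailoring.
\item Theorem~\ref{thmMain}: $P$ can be tailored to every $Q\subset P$.
\end{itemize}
The argument is therefore
\[
Q\subset P \;\to\; \textrm{vertex truncations} \;\to\;
\textrm{digon insertions, reversed}.
\]
No result of~\cite{OV20,OV24,Gu} is used.
Section~\ref{secCount} counts the digons, and is not needed for
Theorem~\ref{thmMain}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Let $P$ be solid, and let $H$ be a closed half-space, with boundary plane
$\Pi$, that contains all vertices of $P$ except one, $v$.
Passing from $P$ to $P\cap H$ is a \emph{vertex truncation}.
Vertices may lie on $\Pi$.
The piece removed is the pyramid with apex $v$ and base $P\cap\Pi$.
We will need the planar analogue.

\begin{lm}
\label{lemPlane}
For convex polygons $F\subset G$ there are convex polygons
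$F=F_0\subset F_1\subset\dots\subset F_m=G$ such that each $F_i$ is the union
of $F_{i-1}$ and a triangle erected outward on an edge of $F_{i-1}$.
\end{lm}

\begin{proof}
Cut $G$ down to $F$ along the lines of the edges of $F$, one line at a time.
The piece removed by one line is a convex polygon $g_0g_1\dots g_r$ with
$g_0g_r$ on the line.
Remove it as the triangles $g_0g_1g_2,\ g_0g_2g_3,\dots,g_0g_{r-1}g_r$, in
this order. Now read the whole sequence backward.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Visibility and pyramids}

A point $v\notin Q$ \emph{sees} a vertex $q$ of $Q$ if the segment $vq$ meets
$Q$ only at $q$.
Equivalently, $v$ lies outside the convex cone $C_q(Q)$ formed by the rays
from $q$ through the other points of $Q$.

\begin{thm}
\label{thmTrunc}
If $Q\subset P$ are solid convex polyhedra, then finitely many vertex
truncations lead from $P$ to $Q$.
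\end{thm}

\begin{proof}
By adding the vertices of $P$ to $Q$ one at a time, we may assume that
$P=\conv(Q\cup\{v\})$ with $v\notin Q$.
Let $v$ see $d$ vertices of $Q$, and assume the claim for all such pairs with
smaller $d$.

Choose a face $F$ of $Q$ whose supporting half-space $H\supset Q$ misses $v$.
Then $v$ sees every corner of $F$, so it sees at most $d-3$ other vertices.
Let $\Pi$ be the plane of $F$, and let $G=P\cap\Pi$.
Passing from $P$ to $P\cap H$ is a vertex truncation.
Moreover $P\cap H=\conv(Q\cup G)$, because $P$ is a union of segments from
$v$ to $Q$, each of which meets $G$.

Grow $F$ to $G$ as in Lemma~\ref{lemPlane}, and let $a_i$ be the apex of the
$i$-th triangle.
The polyhedra $Q_i=\conv(Q\cup F_i)$ satisfy
\[
Q_0=Q,\quad Q_m=P\cap H,\quad Q_i\cap\Pi=F_i,\quad
Q_i=\conv(Q_{i-1}\cup\{a_i\}).
\]
So it is enough to show that $a_i$ sees fewer than $d$ vertices of $Q_{i-1}$.
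Let $q$ be one that it sees.

If $q\in\Pi$, then $q$ is a corner of $F_{i-1}$.
Since $F_i$ is convex, the segment $a_iq$ meets the base of the $i$-th
triangle. So $q$ is one of the two endpoints of that base.

If $q\notin\Pi$, then $q$ is a vertex of $Q$ outside $F$.
It is seen by $v$, for otherwise
$a_i\in P\subset C_q(Q)\subset C_q(Q_{i-1})$.

Hence $a_i$ sees at most $2+(d-3)=d-1$ vertices.
(For the least possible value, $d=3$, this forces $m=0$, so no separate base
case is needed.)
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A rigidity lemma}

Let $L$ be the lateral surface of a pyramid with apex $v$ and base
$x_1\dots x_k$. Let $\nu\in(0,2\pi)$ be its total angle at $v$.

\begin{lm}
\label{lemRigid}
Let $M$ be a disk glued from planar polygons, bounded by a geodesic polygon
$x_1\dots x_k$ with the same side lengths and angles as the boundary of $L$.
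Suppose that one interior point $y$ has total angle $\nu$, that all others
have total angle $2\pi$, and that a simple geodesic arc joins $y$ to $x_k$
through the interior of $M$.
Then the correspondence between the boundaries extends to an isometry
$M\to L$.
\end{lm}

\begin{proof}
Slit $L$ along $vx_k$ and lay it flat.
As $\nu<2\pi$, we get a simple polygon $\Lambda=v\,x_0x_1\dots x_k$, labeled
counterclockwise, where $x_0$ is the second copy of $x_k$.

Slit $M$ along the arc.
The resulting disk $M'$ has no interior vertex, so it has a development
$g\colon M'\to\R^2$, which is a local isometry at interior points.
Since lengths and angles agree, we may arrange that $g$ maps the chain
$x_0\dots x_k$ onto the same chain of $\Lambda$, with $M'$ to its left.
The counterclockwise rotations through $\nu$ about $v$ and about $g(y)$ both
take $x_0$ to $x_k$.
They have the same linear part and agree at a point, so they are equal, and
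$g(y)=v$.

Thus $g$ maps $\partial M'$ homeomorphically onto $\partial\Lambda$.
Because $g$ preserves orientation, the number of preimages of a point off
$\partial\Lambda$ is the winding number of $\partial\Lambda$ about it: one
inside, zero outside.
As $g$ is open on the interior of $M'$, no interior point can then map to
$\partial\Lambda$.
So $g$ identifies $M'$ with $\Lambda$, and closing the two slits gives the
isometry.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tailoring in reverse}

\subsection{One truncation}

\begin{lm}
\label{lemPyramid}
Suppose that a vertex truncation of $P$ removes a pyramid whose base has $k$
corners, and leaves the solid or flat polyhedron $Q$.
Then $P$ can be tailored to $Q$ in $k-1$ steps.
\end{lm}

\begin{proof}
Let the pyramid have base $X=x_1\dots x_k$ in the plane $\Pi$, lateral
surface $L$, and total angle $\nu$ at its apex.
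The surfaces of $P$ and $Q$ are $B\cup L$ and $B\cup X$ for a common disk
$B$. (If $Q$ is flat, $B$ is the second copy of $X$.)
Let $\theta_i$ and $\lambda_i$ be the angles of $X$ and of $L$ at $x_i$, and
put
\[
\e_i=\tfrac12(\lambda_i-\theta_i),\qquad \sigma_j=\e_1+\dots+\e_j .
\]
The three face angles of the pyramid at $x_i$ satisfy the strict triangle
inequality and have sum less than $2\pi$.
Also $\sum\lambda_i=k\pi-\nu$ and $\sum\theta_i=(k-2)\pi$. Therefore
\begin{equation}
\label{eqAngles}
\e_i>0,\qquad \theta_i+\e_i<\pi,\qquad \sigma_k=\pi-\nu/2<\pi .
\end{equation}

\paragraph{Step 1: Convex polygons in the plane.}
Put $y_1=x_1$ and $W_1=X$.
For $j=1,\dots,k-1$ we will have a convex polygon
$W_j=y_1\dots y_j\,x_{j+1}\dots x_k$ in $\Pi$ whose angles satisfy
\begin{equation}
\label{eqRoom}
\angle y_j<\pi-\sigma_j,\qquad \angle x_i\le\theta_i\quad(i>j).
\end{equation}
For $j=1$ this holds by~\eqref{eqAngles}.
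Given $W_j$, erect outward on its edge $y_jx_{j+1}$ the triangle $T_j$ with
angle $\sigma_j$ at $y_j$ and angle $\e_{j+1}$ at $x_{j+1}$.
See Fig.~\ref{figSquare}.
Its apex $y_{j+1}$ has angle $\pi-\sigma_{j+1}>0$.
By~\eqref{eqAngles} and~\eqref{eqRoom}, all angles of $W_j\cup T_j$ are less
than $\pi$, so this polygon is convex.
If $j<k-1$, cut off its corner $x_{j+1}$ along the diagonal $y_{j+1}x_{j+2}$,
and let $W_{j+1}$ be what remains.
The cut strictly reduces the angle at $y_{j+1}$, so~\eqref{eqRoom} persists.

\paragraph{Step 2: Inserting digons.}
We build spheres $S_j=B\cup L_j$ for $j=1,\dots,k$, starting from $L_1=X$,
such that for $j<k$ the disk $L_j$ contains a copy of $W_j$.
Points of a copy keep their names.

Let $D_j$ be the disk made of two copies of $T_j$, glued along the two sides
that meet at $y_{j+1}$.
Slit $S_j$ along the edge $y_jx_{j+1}$ of $W_j$, and sew $D_j$ into the slit.
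This is $S_{j+1}$, with $D_j$ counted as part of $L_{j+1}$.
The first slit runs between $X$ and $B$.
Each later slit is a diagonal from Step~1, and is interior to $L_j$ except
at $x_{j+1}$. So $L_{j+1}$ is a disk.
One sheet of $D_j$ is sewn to $W_j$, and the two form a copy of
$W_j\cup T_j$. For $j<k-1$ we take the copy of $W_{j+1}$ inside it.

The insertion adds angle $2\sigma_j$ at $y_j$ and $2\e_{j+1}$ at $x_{j+1}$.
It creates one vertex, $y_{j+1}$, of total angle $2\pi-2\sigma_{j+1}$.
By induction, for $j\ge2$:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item the angle of $L_j$ at $x_i$ is $\lambda_i$ for $i\le j$, and $\theta_i$
for $i>j$;
\item the only interior vertex of $L_j$ is $y_j$, of total angle
$2\pi-2\sigma_j$.
\end{itemize}
The total angle of $S_j$ at $x_i$ is thus that of $P$ or that of $Q$, and
every $S_j$ satisfies the hypothesis of AGT.

\paragraph{Step 3: The sides are shortest paths.}
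We define maps $f_j\colon S_j\to\Pi$ that do not increase the length of any
curve, and that for $j<k$ send the copy of $W_j$ identically onto $W_j$.
Let $f_1$ be orthogonal projection.
Let $f_{j+1}$ agree with $f_j$ outside $D_j$, and send both sheets of $D_j$
identically onto $T_j$.
The definitions match along both banks of the slit.
So $f_{j+1}$ is continuous, increases no lengths, and is the identity on the
copy of $W_j\cup T_j$, as required.

Applying $f_{j+1}$ shows that every path from $y_j$ to $x_{j+1}$ on $S_{j+1}$
is at least as long as the base of $T_j$.
The two sides of $D_j$ have exactly that length.
Hence $D_j$ is a digon of $S_{j+1}$ around the single vertex $y_{j+1}$, and
passing from $S_{j+1}$ to $S_j$ is a tailoring step.

\paragraph{Step 4: The last surface is $P$.}
The disk $L_k$ has the boundary lengths and angles of $L$.
Its only interior vertex $y_k$ has total angle $2\pi-2\sigma_k=\nu$, and is
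joined to $x_k$ through the interior by a side of $T_{k-1}$.
By Lemma~\ref{lemRigid}, $S_k$ is isometric to $B\cup L$.
So $S_k,S_{k-1},\dots,S_1$ is a tailoring of $P$ to $Q$.
\end{proof}

\subsection{General case}

\begin{thm}[O'Rourke and V\^\i lcu]
\label{thmMain}
A convex polyhedron $P$ can be tailored to every convex polyhedron
$Q\subset P$.
In particular, it can be tailored to any polyhedron obtained from it by plane
slices, and to any homothetic copy of a given polyhedron that fits inside it.
\end{thm}

\begin{proof}
If $Q$ is solid, combine Theorem~\ref{thmTrunc} with Lemma~\ref{lemPyramid}.
If $Q$ is flat and $P$ is solid, first tailor $P$ to a pyramid over $Q$ with
apex in $P$, and then apply Lemma~\ref{lemPyramid} once more.
If both are flat, remove the triangles of Lemma~\ref{lemPlane} in reverse
order.
The two copies of each triangle form a digon around its apex, whose sides are
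shortest because they are straight segments in space.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting the digons}
\label{secCount}

In~\cite{OVnote} the theorem is stated with $O(n^4)$ tailoring steps, where
$P$ and $Q$ have at most $n$ vertices.
The counts of g-domes, pyramids and digons in~\cite[Sec.~7]{OV20} multiply to
$O(n^3)$.
We obtain the latter bound by balancing the choices left free in the proof of
Theorem~\ref{thmTrunc}. We use the following fact about solid polyhedra
$P'\subset P$:
\begin{equation}
\label{eqEdge}
\text{a point of $P'$ on an edge of $P$ lies on an edge of $P'$.}
\end{equation}
Indeed, no planar disk centered at such a point fits in $P$.

Let $Q$ be solid and $v\notin Q$.
Call the passage from $P=\conv(Q\cup\{v\})$ to $Q$ a \emph{deletion} if every
vertex of $Q$ lies on an edge of $P$.
Its \emph{degree} is the degree $d$ of $v$ in $P$.
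In a deletion $v$ sees exactly $d$ vertices, the first points $q_1,\dots,q_d$
of $Q$ along the edges from $v$, which we list in cyclic order.
For a vertex $q$ of $Q$ on none of these edges is a vertex of $P$ with all its
neighbors in $Q$, and so $C_q(Q)\supset P$.

\begin{lm}
\label{lemDelete}
A deletion of degree $p+2$ can be achieved in at most $p^2+1$ tailoring steps.
\end{lm}

\begin{proof}
We use induction on $p$, with $F,G,H,\Pi$ as in the proof of
Theorem~\ref{thmTrunc}.
Projected from $v$, the faces of $Q$ eligible as $F$ subdivide a convex
$(p+2)$-gon by diagonals, its corners being the images of the $q_i$.
Draw the same diagonals in a regular polygon, and let $F$ correspond to a cell
containing the center.

The corners of $G$ are the points $b_i=\Pi\cap vq_i$, and they include those
of $F$.
Call a maximal run of corners of $G$ missing from the current polygon a
\emph{gap}.
By our choice, the gaps of $F$ have sizes at most $p/2$, and total size at
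most $p-1$.
Grow $F$ to $G$ by repeatedly adding a middle corner of a gap.
By~\eqref{eqEdge}, each addition is the reverse of a deletion.

Suppose $b_j$ is added to the current polyhedron $R$, in a gap of size $g$
between $b_l$ and $b_r$. We claim that this deletion has degree at most $g+2$.
By the proof of Theorem~\ref{thmTrunc}, $b_j$ sees only $b_l$, $b_r$, and
some of the $q_i\notin\Pi$. We must exclude those with $i$ outside the gap.
If $i\in\{l,r\}$, then $b_i\in R$ lies on $q_iv$, so $C_{q_i}(R)$ contains $v$
and hence $P$.
Otherwise the open segment $b_jq_i$ crosses the plane $vb_lb_r$ at a point
$z\in P\cap H$.
On the ray from $v$ through $z$, this point lies between a point of $b_lb_r$
and a point of $Q$, so $z\in R$.
In neither case does $b_j$ see $q_i$.

So, by induction, a middle corner costs at most $g^2+1$ steps.
It leaves two gaps of sizes at most $g/2$ and total size $g-1$.
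By induction on $g$, the whole gap costs at most $2g^2$ steps, since
\[
g^2+1+2\cdot\tfrac g2\,(g-1)\le 2g^2 .
\]
The truncation by $\Pi$ costs $p+1$ steps, by Lemma~\ref{lemPyramid}.
The total is at most $p+1+2\cdot\frac p2\,(p-1)=p^2+1$.
\end{proof}

\begin{thm}
\label{thmCount}
If $Q\subset P$ have at most $n$ vertices each, then $P$ can be tailored to
$Q$ in $O(n^3)$ steps.
\end{thm}

\begin{proof}
The flat cases in Theorem~\ref{thmMain} contribute $O(n^2)$ steps, so let $Q$
be solid. Slice $P$ by the $O(n)$ face planes of $Q$ in turn.
Every polyhedron that arises has $O(n)$ faces, and so $O(n)$ vertices.

Consider one slice, from $R$ to $R\cap H$.
All vertices of $R\cap H$ lie on edges of $R$.
For a set $A$ of vertices of $R$ outside $H$, put
$R_A=\conv((R\cap H)\cup A)$.
By~\eqref{eqEdge}, dropping one element of $A$ is a deletion.
Since $R_A$ has $O(n)$ edges, we can always drop one of degree $O(n/|A|)$.
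By Lemma~\ref{lemDelete}, the slice costs $\sum_{j\ge1}O(n^2/j^2)=O(n^2)$
steps.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remarks and Open Problems}

{\bf 1.}
Theorem~\ref{thmCount} counts tailoring steps.
The separate results of~\cite{OV20} on running times and on crests are not
treated here.

\medskip

{\bf 2.}
The induction in Theorem~\ref{thmTrunc} works because an edge has fewer
vertices than any face.
In dimension four a ridge of one polytope can have more vertices than a facet
of another, so the argument says nothing about the higher-dimensional question
raised in~\cite{Gu}.

\medskip

{\bf 3.}
A tailoring step raises the number of vertices by at most one, so
$\Omega(n)$ steps are sometimes necessary.
{\it What is the true worst-case order, between $n$ and $n^3$?}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
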